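\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem*{notat}{Notation and conventions}

\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\cone}{\widehat{X}}
\renewcommand{\phi}{\varphi}

\title{Points of bounded height over function fields\\ of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

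\begin{abstract}
Let $X$ be a projective variety over $\F_q(t_1,\dots,t_m)$ that contains a line. We prove an asymptotic formula for the number of rational points of $X$ of height $d$, for every $q$ and every $m$ larger than an explicit function of $\dim X$. Almost all of these points lie on finitely many linear subspaces. For arbitrary $m$, we give a sharp upper bound for the dimension of the space of rational maps of degree $d$ from $\pr^m$ to a projective variety, and we find the leading term of this dimension for Grassmannians.
\end{abstract}

\tableofcontents

\section{Introduction}

The conjectures of Batyrev and Manin (see \cite{FMT89} and \cite{BM90}) predict how many rational points of given height a projective variety has. Over $\F_q(t)$ they are statements about spaces of rational curves. They hold for flag varieties \cite{Pey12}, and there has been much recent progress for del Pezzo surfaces (see \cite{BFG26}, \cite{Tan26} and the references there). The same counting problem makes sense over a field of several variables, where rational curves are replaced by rational maps from $\pr^m$.

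To state it, let $k$ be a field and let $K=k(t_1,\dots,t_m)$. A point of $\pr^n(K)$ is represented by $n+1$ forms in $t_0,\dots,t_m$ of the same degree and without a common factor. This degree is the height of the point. If $k=\F_q$ and $U$ is a subvariety of $\pr^n_K$, then $U(K)$ has a finite number $N_U(d)$ of points of height $d$, and the problem is to describe $N_U(d)$ as $d\to\infty$. If $X\subseteq\pr^n$ is defined over $k$, its points of height $d$ are parametrized by the variety $\Rat_d(\pr^m,X)$ of rational maps of degree $d$, and the geometric form of the problem asks for the dimension of this variety. In both cases the natural scale is
\[
h(d)=\binom{d+m}{m}.
\]

Little is known for $m\ge2$. Following Wan's study of height zeta functions over function fields \cite{Wan92}, Haessig \cite{Hae08} took up the counting problem in this range and obtained results on $p$-adic meromorphic continuation. Moriwaki \cite{Mw04} estimated the logarithm of the analogous counting function for projective space in an arithmetic setting. Browning and Yamagishi \cite{BY} used the circle method to study maps of fixed degree from $\pr^2$ to hypersurfaces of low degree. To our knowledge, no asymptotic formula for general varieties has been proved, or even conjectured, when $m\ge2$.

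In this paper we solve the problem for every projective variety $X$ that contains a line, provided that
\begin{equation}\label{threshold}
m\ge 2r\log(2r^2),\qquad\text{where } r=\dim X+1 .
\end{equation}
There is no hypothesis on $q$, on the degree of $X$ or on its singularities. The result (Theorem \ref{main}) is that, in any open subset of $X$ met by a line, almost all points lie on finitely many linear subspaces: those of least height among the ones of largest dimension. For instance, let $X$ be defined over $\F_q$, let $\ell\ge1$ be the largest dimension of a linear subspace of $X$ over $\F_q$, and let $F_\ell(X)$ be the Fano variety of $\ell$-planes in $X$. Then
\[
N_X(d)\sim\frac{\#F_\ell(X)(\F_q)}{q-1}\;q^{(\ell+1)h(d)} .
\]
Neither the canonical class nor a Tamagawa number appears.

We also prove two geometric results that do not need \eqref{threshold}. Let $k$ be algebraically closed, and let $\delta$ be the least degree of a rational curve on $X$. Theorem \ref{sharp} shows that, for all $m\ge1$ and all positive multiples $d$ of $\delta$,
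\[
2\,h(d/\delta)-1\le\dim\Rat_d(\pr^m,X)\le(\dim X+1)\,h(d/\delta)-1 ,
\]
and both bounds are sharp. Thus the dimension is known up to a factor independent of $m$, with or without lines. Theorem \ref{grass} gives its leading term for Grassmannians, where linear subspaces already dominate for $m=2$.

The asymptotic formula rests on the determinant method of Bombieri and Pila \cite{BP89}, in the $p$-adic form due to Heath-Brown \cite{HB02}. Versions over $\F_q(t)$ are given in \cite{Sed17} and \cite{CFL20}. We take congruences modulo a high power of a maximal ideal of $\F_q[t_1,\dots,t_m]$. The proportion of the coefficients that such a congruence fixes decreases exponentially with $m$, so we can afford to repeat the method until only linear varieties remain. The dimension bound is a bend-and-break argument \cite{Mor79}, in which tuples of forms are stratified by their common factor. For $m=1$, it is a form of the optimal bend-and-break bound of Jovinelly, Lehmann and Riedl \cite{JLR25}. The predominance of linear subspaces has a precedent in the dimension theory of Chow varieties (see \cite{EH92} and \cite{Leh17}).

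Two questions are left open. We have no asymptotic formula for varieties without lines. Moreover, we do not know the best possible form of \eqref{threshold}, although quadrics show that $m$ must grow at least like $\log_2\dim X$.

Section \ref{seclin} treats linear subspaces, and Section \ref{seccount} proves the asymptotic formula. Spaces of rational maps are studied in Section \ref{secrat}. Section \ref{secex} is devoted to Grassmannians and quadrics.

\begin{notat}
We write $R=k[t_1,\dots,t_m]$. The space $R_d$ of polynomials of degree at most $d$ is identified with the space of forms of degree $d$ in $t_0,\dots,t_m$. Its dimension is $h(d)$, or $h_m(d)$ when $m$ varies, and $h(d)=0$ for $d<0$. A nonzero vector of $R_d^{n+1}$ is primitive if the corresponding forms have no common factor. For $i\ge0$ we have
\begin{equation}\label{diff}
\frac{i^{m-1}}{(m-1)!}\le h(i)-h(i-1)\le\frac{(i+m)^{m-1}}{(m-1)!}.
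\end{equation}

Varieties may be reducible, and the degree of a variety is the sum of the degrees of its geometric irreducible components. The affine cone over $X\subseteq\pr^n$ is denoted by $\cone$. Lines and linear subspaces of a variety are defined over its ground field, unless otherwise stated.
\end{notat}

\section{Linear subspaces}\label{seclin}

This section estimates the number of points on a linear subspace, uniformly in its height. Throughout the section, $m\ge2$.

\subsection{Vectors of bounded degree}

We begin with a standard bound, valid for any variety.

\begin{lmm}\label{trivial}
Let $Z\subseteq\aff^n_{\overline K}$ be a closed subvariety of dimension at most $i$ and degree at most $e$. For every nonempty finite set $S\subseteq K$, we have $\#(Z\cap S^n)\le e\,(\#S)^i$.
\end{lmm}

\begin{proof}
We may assume that $Z$ is irreducible of positive dimension. Some coordinate is nonconstant on $Z$. Its level sets have smaller dimension, and degree at most $\deg Z$ by B\'ezout's theorem, so we conclude by induction.
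\end{proof}

\begin{de}
Let $\Lambda\subseteq K^{n+1}$ be a nonzero $K$-subspace. Its rank is its dimension over $K$, and its height is the height of its Pl\"ucker point. We denote by $\Lambda_d$ the $k$-vector space $\Lambda\cap R_d^{n+1}$.
\end{de}

\begin{prop}\label{lattice}
Let $\Lambda$ have rank $\rho$ and height $b$.
\begin{enumerate}[label=(\roman*)]
\item For all $d\ge0$, we have $\dim_k\Lambda_d\le(\rho-1)h(d)+h(d-b)$.
\item For large $d$, $\dim_k\Lambda_d$ is given by a polynomial of the form
\[
P_\Lambda(d)=\rho\,h(d)-\frac{b\,d^{m-1}}{(m-1)!}+O(d^{m-2}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $\mc S\subseteq\mc O_{\pr^m}^{n+1}$ be the saturated subsheaf with generic fiber $\Lambda$, so that $\Lambda_d=H^0(\mc S(d))$. The quotient $\mc O^{n+1}/\mc S$ is torsion-free, hence $\mc S$ is a subbundle outside a closed subset of codimension at least $2$. There, the inclusion of $\det\mc S$ in $\bigwedge^\rho\mc O^{n+1}$ is given by the primitive Pl\"ucker vector. Thus $\mc S$ has degree $-b$, and (ii) holds for its Hilbert polynomial.

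Choose a general flag $\pr^m\supset\dots\supset\pr^1$, and let $\mc S_j$ be the restriction of $\mc S$ to $\pr^j$. Each hyperplane avoids the associated points of the preceding quotient, so $\mc S_j$ is a subsheaf of $\mc O_{\pr^j}^{n+1}$. The exact sequences $0\to\mc S_j(-1)\to\mc S_j\to\mc S_{j-1}\to0$ give
\[
h^0(\mc S_j(d))\le\sum_{i=0}^d h^0(\mc S_{j-1}(i)).
\]
The sheaf $\mc S_1$ is a subbundle of degree $-b$, so $\mc S_1\cong\bigoplus_{i=1}^\rho\mc O(-b_i)$ with $b_i\ge0$ and $\sum b_i=b$. It follows that $\dim\Lambda_d\le\sum_i h(d-b_i)$. Since $h$ is a convex function on $\Z$, this proves (i).
\end{proof}

\subsection{Points on a fixed linear subspace}

To pass from vectors to points, we remove common factors.

\begin{prop}\label{linearcount}
Let $k=\F_q$, let $\Lambda$ have rank $\rho\ge2$, and let $V\subseteq\pr(\Lambda)$ be a nonempty open subset. Then there is $c>0$ such that
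\[
N_V(d)=\frac{q^{P_\Lambda(d)}}{q-1}\Bigl(1+O\bigl(q^{-cd^{m-1}}\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
Each point of height $d$ is represented by $q-1$ primitive vectors of $\Lambda_d$. By Lemma \ref{trivial}, only $O(q^{(\rho-1)h(d)})$ vectors of $\Lambda_d$ fail to represent a point of $V$. It remains to bound the imprimitive vectors.

The number of vectors with a common factor of degree $j$ is at most $q^{h(j)+\dim\Lambda_{d-j}}$. Let $T=(d/2)^{m-1}/(m-1)!$. Uniformly for $1\le j\le d/2$, we have
\[
h(j)\le(1+o(1))\,jT,\qquad P_\Lambda(d)-P_\Lambda(d-j)\ge(\rho-o(1))\,jT .
\]
As $\rho\ge2$, these values of $j$ contribute $O(q^{P_\Lambda(d)-T/2})$ in total. For $d/2<j\le d$, the exponent is at most $(1+2^{-m}\rho+o(1))h(d)$. Since $1+2^{-m}\rho<\rho$, these values are negligible as well.
\end{proof}

\section{Counting points over $\F_q(t_1,\dots,t_m)$}\label{seccount}

In this section $k=\F_q$ and $m\ge2$. We fix integers $n,e$ and $2\le r\le n+1$, and we set
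\[
\gamma=1-\frac1{2r},\qquad\epsilon=r^2\exp\Bigl(-\frac m{2r}\Bigr).
\]
By convexity, $2^{-1/i}<\gamma$ for $1\le i\le r$. Up to and including Proposition \ref{tail}, all implied constants, all terms $o(1)$ and the meaning of ``large $d$'' depend only on $m,n,e$. In particular, they do not depend on $q$.

\subsection{Auxiliary hypersurfaces}

We first construct the ideals that will serve as moduli. Given $d$, let
\[
s_a=1+\bigl(\lfloor\sqrt d\rfloor+a\bigr)\,m!\qquad(1\le a\le m).
\]
These integers are pairwise coprime: a common prime factor of two of them would be at most $m$, whereas $s_a\equiv1 \pmod{m!}$. Let $\mc A_d$ be the set of ideals
\[
\ida=\bigl(\pi_1(t_1),\dots,\pi_m(t_m)\bigr)\subset R,
\]
where $\pi_a$ is monic and irreducible of degree $s_a$. By coprimality, $R/\ida$ is a field. Note that $\#\mc A_d$ and $\#(R/\ida)$ are both $q^{o(h(d))}$.

\begin{lmm}\label{ideals}
Let $j=\lceil\gamma d/s_1\rceil$.
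\begin{enumerate}[label=(\roman*)]
\item For $\ida\in\mc A_d$ and $w\ge0$, every nonzero element of $\ida^w$ has degree at least $s_1w$.
\item For $\ida\in\mc A_d$, we have $\dim_k R/\ida^j=(\gamma^m+o(1))h(d)$.
\item If $C$ is fixed and $d$ is large in terms of $C$, then every nonzero element of $R_{Cd}$ lies outside some $\ida\in\mc A_d$.
\end{enumerate}
\end{lmm}

\begin{proof}
The products $\prod_a t_a^{u_a}\pi_a^{v_a}$ with $0\le u_a<s_a$ and $v_a\ge0$ form a basis of $R$, and their top degree parts are distinct monomials. The ideal $\ida^w$ is spanned by those with $\sum v_a\ge w$. This proves (i). It also shows that $\dim R/\ida^j=s_1\cdots s_m\,h(j-1)$, which gives (ii), because $s_a/s_1\to1$ and $j\to\infty$.

For large $d$, the set of elements of $\overline{\F}_q$ of degree $s_a$ over $\F_q$ has cardinality at least $2^{s_a-1}>Cd$. A nonzero element of $R_{Cd}$ cannot vanish on the product of these sets, and (iii) follows.
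\end{proof}

\begin{prop}\label{det}
There is $D=D(n,e)$ with the following property. Let $Z\subseteq\aff^{n+1}_{\overline K}$ be irreducible and closed, with $\dim Z=i\le r$ and $2\le\deg Z\le e$. Then $Z\cap R_d^{n+1}$ is covered by at most
\[
q^{(i\gamma^m+o(1))h(d)}
\]
hypersurfaces of degree at most $D$, none of which contains $Z$.
\end{prop}

\begin{proof}
Choose $i$ coordinates that are algebraically independent on $Z$. As $Z$ is not an affine subspace, some other coordinate is not an affine function of these on $Z$. After projecting to these $i+1$ coordinates, we may assume that $Z\subset\aff^{i+1}$ is defined by an irreducible polynomial $F$ of degree $e'$, with $2\le e'\le e$. Let $\Sigma=Z\cap R_d^{i+1}$.

We bound the coefficients of $F$ as in \cite{HB02}. Vanishing on $\Sigma$ is a system of linear conditions on the polynomials of degree at most $e'$. The system has entries in $R_{ed}$ and has the nonzero solution $F$. By Cramer's rule, it has a nonzero solution $G$ whose coefficients lie in $R$ and have degree $O(d)$. If $G$ does not vanish on $Z$, we are done. Otherwise $G$ is proportional to $F$, so we may assume that $F=G$.

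Since $F$ is irreducible over $\overline K$, one of its partial derivatives is nonzero. Name the variables $(x,y)=(x_1,\dots,x_i,y)$ so that $\partial_yF\ne0$. The hypersurface $\partial_yF=0$ does not contain $Z$, and we discard the points that lie on it. For each remaining point of $\Sigma$, Lemma \ref{ideals}(iii) provides $\ida\in\mc A_d$ with $\partial_yF(x,y)\notin\ida$. Sort the points into classes according to
\[
\ida,\qquad x\bmod\ida^j,\qquad y\bmod\ida .
\]
By Lemma \ref{ideals}(ii), there are at most $q^{(i\gamma^m+o(1))h(d)}$ classes. We will find one hypersurface for each class.

Fix a class and a point $(x^0,y^0)$ in it, and let $\widehat R$ be the $\ida$-adic completion of $R$. The formal implicit function theorem gives $\psi\in\widehat R[\![\xi_1,\dots,\xi_i]\!]$ with $\psi(0)=y^0$ and $F(x^0+\xi,\psi(\xi))=0$. By the uniqueness in Hensel's lemma, every point of the class has the form
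\begin{equation}\label{param}
(x^0+\xi,\ \psi(\xi)),\qquad\xi_1,\dots,\xi_i\in\ida^j .
\end{equation}

Choose a monomial order that refines the degree. Let $G_1,\dots,G_M$ be the monomials in $(x,y)$ of degree at most $D$ that are not divisible by the leading monomial of $F$. No nontrivial linear combination of them vanishes on $Z$. Let $E_0=\sum_a\deg G_a$, and let $E$ be the least possible sum of the degrees of $M$ distinct monomials in $i$ variables. As $D\to\infty$,
\[
M\sim\frac{e'D^i}{i!},\qquad E_0\sim\frac{i}{i+1}\,MD,\qquad E\sim\frac i{i+1}\,M\,(i!\,M)^{1/i}.
\]
Hence $E_0/E$ tends to $(e')^{-1/i}<\gamma$. We fix $D\ge e$ such that $E_0<\gamma E$ for all possible values of $r$, $i$ and $e'$.

Let $z_1,\dots,z_M$ be points of the class, and let $\Delta=\det(G_a(z_b))\in R$. Then $\deg\Delta\le dE_0$. On the other hand, \eqref{param} expresses each $G_a$ as a power series in $\xi$. Expand $\Delta$ by multilinearity in the rows. A term in which two rows use the same monomial in $\xi$ vanishes, and every other term lies in $\ida^{jE}\widehat R$. Therefore $\Delta\in\ida^{jE}$. Since $s_1jE\ge\gamma dE>dE_0$, Lemma \ref{ideals}(i) forces $\Delta=0$.

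The matrix of the values of $G_1,\dots,G_M$ on the class thus has rank less than $M$. A nontrivial relation among its rows defines the required hypersurface.
\end{proof}

\subsection{Covering by linear subspaces}

From now on, $X\subseteq\pr^n_K$ is a projective variety of dimension $r-1$ and degree at most $e$. By a subspace of $\cone$ we mean a $K$-subspace of $K^{n+1}$ that is contained in $\cone$.

\begin{prop}\label{cover}
For large $d$, the set $\cone\cap R_d^{n+1}$ is covered by at most $q^{\epsilon h(d)}$ subspaces of $\cone$.
\end{prop}

\begin{proof}
Start with the list of the irreducible components of $\cone$ over $\overline K$. For $i=r,r-1,\dots,1$ in turn, replace each member of dimension $i$ and degree at least $2$ by the components of its intersections with the hypersurfaces of Proposition \ref{det}. By B\'ezout's theorem, the degrees stay bounded in terms of $n$ and $e$, so the proposition applies at each step. The final list consists of affine subspaces contained in $\cone$, and it covers $\cone\cap R_d^{n+1}$. The base $q$ logarithm of its length is at most
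\[
\Bigl(\frac{r(r+1)}2\,\gamma^m+o(1)\Bigr)h(d),
\]
which is less than $\epsilon h(d)$ for large $d$.

Since $\cone$ is a closed cone, it contains the linear span of each of these affine subspaces. We replace each member of the list by the $K$-span of its points in $R_d^{n+1}$.
\end{proof}

\begin{cor}
Let $U\subseteq X$ be an open subset that meets no line of $X$. Then $N_U(d)\le q^{\epsilon h(d)}$ for large $d$.
\end{cor}

\begin{proof}
Each subspace of the covering contributes at most one point of $U$.
\end{proof}

The covering depends on $d$. The next result allows us to replace it by a fixed finite set of subspaces.

\begin{prop}\label{tail}
Assume \eqref{threshold}, and let $2\le\rho\le r$ and $B\ge0$ be integers. Let $\Sigma_d$ be the set of vectors of $\cone\cap R_d^{n+1}$ that lie neither in a subspace of $\cone$ of rank greater than $\rho$, nor in one of rank $\rho$ and height at most $B$. There is $c_0=c_0(m)>0$ such that, for large $d$,
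\[
\#\Sigma_d=O\Bigl(q^{\rho h(d)-c_0(B+1)d^{m-1}}+q^{(\rho-1/3)h(d)}\Bigr).
\]
\end{prop}

\begin{proof}
Condition \eqref{threshold} implies that $\epsilon\le1/2$, $m\ge9$ and $2r^2<3^{m-1}$. Every vector of $\Sigma_d$ lies in a subspace $\Lambda$ of the covering of Proposition \ref{cover}, and $\Lambda$ has rank at most $\rho$.

Suppose that $\Lambda$ has rank less than $\rho$, or height greater than $d/4$. By Proposition \ref{lattice}(i),
\[
\dim\Lambda_d\le\bigl(\rho-1+(3/4)^m+o(1)\bigr)h(d).
\]
The covering has at most $q^{h(d)/2}$ members, and $(3/4)^m<1/6$. So these subspaces contribute at most $q^{(\rho-1/3)h(d)}$ vectors.

The remaining subspaces have rank $\rho$ and height $b$ with $B<b\le d/4$. We count them without using the covering. The variety $F_{\rho-1}(X)$ has bounded degree. Its dimension is at most $\rho r-\rho^2$, because the bases of the subspaces it parametrizes are $\rho$-tuples of vectors of $\cone$. Applying Lemma \ref{trivial} to its affine cone, we see that there are $O(q^{r^2h(b)})$ subspaces of rank $\rho$ and height $b$. By Proposition \ref{lattice}(i), together they contain
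\[
O\bigl(q^{\rho h(d)+r^2h(b)-(h(d)-h(d-b))}\bigr)
\]
vectors of $R_d^{n+1}$. For $1\le b\le d/4$, the inequalities \eqref{diff} give
\[
h(b)\le1+b\,\frac{(d/4+m)^{m-1}}{(m-1)!},\qquad h(d)-h(d-b)\ge b\,\frac{(3d/4)^{m-1}}{(m-1)!}.
\]
As $2r^2<3^{m-1}$, the exponent is at most $\rho h(d)-c_0bd^{m-1}$ for large $d$, where $c_0=(3/4)^{m-1}/(2\,(m-1)!)$. We conclude by summing over $b>B$.
\end{proof}

\subsection{The asymptotic formula}

Let $U\subseteq X$ be an open subset that meets some line of $X$, and let $\ell\ge1$ be the largest dimension of a linear subspace of $X$ that meets $U$. Among the subspaces $\Lambda$ of $\cone$ of rank $\ell+1$ such that $\pr(\Lambda)$ meets $U$, let $\mc L$ be the set of those of least height. Since $k$ is finite, so is $\mc L$.

\begin{thm}\label{main}
If \eqref{threshold} holds, then there is $c>0$ such that
\[
N_U(d)=\frac1{q-1}\Biggl(\sum_{\Lambda\in\mc L}q^{P_\Lambda(d)}\Biggr)\Bigl(1+O\bigl(q^{-cd^{m-1}}\bigr)\Bigr)
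\]
as $d\to\infty$. In particular, $\log_qN_U(d)\sim(\ell+1)\,d^m/m!$.
\end{thm}

\begin{proof}
Let $\rho=\ell+1$, and let $b_0$ be the height of the members of $\mc L$. Choose $B\ge b_0$ such that $c_0(B+1)\ge(b_0+1)/(m-1)!$. By Propositions \ref{tail} and \ref{lattice}(ii), the contribution of $\Sigma_d$ is absorbed by the error term.

By the definition of $\ell$, a vector that represents a point of $U$ lies in no subspace of $\cone$ of rank greater than $\rho$. Hence the remaining points lie on the finitely many $\ell$-planes of $X$ that meet $U$ and have height at most $B$. Those of height greater than $b_0$ contribute to the error term, again by Proposition \ref{lattice}(ii). So do the pairwise intersections of the members of $\mc L$, as they have rank less than $\rho$. The result now follows from Proposition \ref{linearcount}, applied to $\pr(\Lambda)\cap U$ for each $\Lambda\in\mc L$.
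\end{proof}

\begin{cor}\label{constant}
Let $X$ be defined over $\F_q$, and let $\ell$ be the largest dimension of a linear subspace of $X$ over $\F_q$. If $\ell\ge1$ and \eqref{threshold} holds, then
\[
\#\Rat_d(\pr^m,X)(\F_q)=\frac{\#F_\ell(X)(\F_q)}{q-1}\;q^{(\ell+1)h(d)}\Bigl(1+O\bigl(q^{-cd^{m-1}}\bigr)\Bigr).
\]
\end{cor}

\begin{proof}
A projective $\F_q$-variety with a $K$-point has an $\F_q$-point, as one sees by specializing one variable at a time. Applied to the Fano varieties of $X$, this shows that $\ell$ does not increase over $K$. The subspaces of height $0$ are those defined over $\F_q$, and for them $P_\Lambda=(\ell+1)h$.
\end{proof}

\begin{rmk}
Suppose that $X$ is irreducible and not linear, that its lines are Zariski dense, and that \eqref{threshold} holds. By Theorem \ref{main}, in every nonempty open subset of $X$ almost all points lie on a proper closed subset. So the points cannot be made to equidistribute by removing a closed exceptional set, even when $X$ is homogeneous.
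\end{rmk}

\section{Spaces of rational maps from $\pr^m$}\label{secrat}

In this section $k$ is algebraically closed, of any characteristic, and $X\subseteq\pr^n_k$ is a projective variety of dimension $r-1$ that contains a rational curve. Let $\delta$ be the least degree of such a curve.

\subsection{Common factors in degenerations}

Let $Q_d^m\subseteq R_d^{n+1}$ be the closed cone of tuples of forms that satisfy the equations of $X$. The variety $\Rat_d(\pr^m,X)$ is the open subset of $\pr(Q_d^m)$ given by the primitive tuples. For $f\ne0$, let $\ord f$ be the exponent of the largest power of $t_m$ that divides $f$.

\begin{de}
A tuple $f\in Q_d^m$ is full if $f=0$, or if every irreducible factor of the greatest common divisor of its entries has multiplicity at least $\delta$. The set of full tuples is denoted by $W_d^m$.
\end{de}

The set $W_d^m$ is constructible. Indeed, apart from $0$ it consists of the products $g_1^{e_1}\cdots g_a^{e_a}f'$, where the $g_i$ are nonconstant forms, $e_i\ge\delta$, and $f'$ is primitive. This description remains valid over any algebraically closed extension of $k$.

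Let $m\ge1$ and $O=k[\![\varpi]\!]$. We write $F_0$ for the reduction modulo $\varpi$ of $F\in Q_d^m(O)$.

\begin{lmm}\label{bubble}
If the entries of $F\in Q_d^m(O)$ have no common factor in $O[t_0,\dots,t_m]$, then $F_0$ is nonzero and full.
\end{lmm}

\begin{proof}
As $\varpi$ does not divide $F$, we have $F_0\ne0$. A general line of $\pr^m_k$ avoids the base loci of the generic fiber of $F$ and of the primitive part of $F_0$. It also meets the reduced divisor of the common factor of $F_0$ transversally. By restricting to this line, we may assume that $m=1$.

The base locus of $F$ in $\pr^1_O$ is now a finite set of closed points. Let $\sigma:S\to\pr^1_O$ be a sequence of blow-ups of closed points above this set that turns the base ideal into $\mc O(-E)$. The line bundle $\mc M=\sigma^*\mc O(d)\otimes\mc O(-E)$ is the pullback of $\mc O_X(1)$ under a morphism $g:S\to X$. Write $E=\sum_pE_p$, and write the special fiber of $S$ as $C+\sum_pT_p$. Here $C$ is the strict transform of $\pr^1_k$, and $E_p$, $T_p$ are effective divisors above the base point $p$.

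The multiplicity of $p$ in the common factor of $F_0$ is $C\cdot E_p>0$. Since the special fiber has intersection number $0$ with $E_p$, we get
\[
C\cdot E_p=-T_p\cdot E_p=\mc M\cdot T_p=\deg g_*T_p .
\]
Thus $g_*T_p$ is a nonzero effective sum of rational curves, and its degree is at least $\delta$.
\end{proof}

\begin{lmm}\label{jump}
Let $F\in Q_d^m(O)$ have full geometric generic fiber, and assume that $F_0\ne0$. Then $F_0$ is full, and $\ord F_0-\ord F$ is either $0$ or at least $\delta$.
\end{lmm}

\begin{proof}
After a finite extension of $O$, we can write $F=G_1^{e_1}\cdots G_a^{e_a}F'$ in $O[t_0,\dots,t_m]$. Here the $G_i$ are irreducible forms with nonzero reduction, $e_i\ge\delta$, and the entries of $F'$ have no common factor. By Lemma \ref{bubble}, $F'_0$ is full, hence so is $F_0$. A factor with $G_i$ proportional to $t_m$ contributes equally to $\ord F$ and to $\ord F_0$. Each of the other factors, including $F'$, contributes $0$ to $\ord F$, and either $0$ or at least $\delta$ to $\ord F_0$.
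\end{proof}

In particular, $W_d^m$ is a closed cone. Applying the lemma to the tuple $f(t_0,\dots,t_{m-1},\varpi t_m)$, we also see that the restriction of a full tuple $f$ to the hyperplane $t_m=0$ is full.

\subsection{The dimension bound}

\begin{prop}\label{slice}
For $m\ge1$, there is a set $J\subseteq\{0,\dots,d\}$, any two elements of which differ by at least $\delta$, such that
\[
\dim W_d^m\le\sum_{j\in J}\dim W_{d-j}^{m-1}.
\]
\end{prop}

\begin{proof}
Let $V\ne\{0\}$ be an irreducible closed cone in $W_d^m$, and let $j$ be the least value of $\ord$ on $V$. If $f\in V$ has order $j$, then $f/t_m^j$ is full. We therefore have a morphism
\[
V\to W_{d-j}^{m-1},\qquad f\mapsto(f/t_m^j)|_{t_m=0}.
\]
Its fiber over $0$ is nonempty. Let $V'$ be an irreducible component of this fiber. Then $V'$ is a closed cone, and $\dim V\le\dim V'+\dim W_{d-j}^{m-1}$.

A nonzero element of $V'$ has order greater than $j$, and it is a limit along a curve in $V$ of elements of order $j$. By Lemma \ref{jump}, its order is at least $j+\delta$. To conclude, start from a component of $W_d^m$ of largest dimension, and repeat this step until the cone $\{0\}$ is reached.
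\end{proof}

\begin{thm}\label{sharp}
For all $m\ge1$ and $d\ge1$,
\[
\dim\Rat_d(\pr^m,X)\le(\dim X+1)\,h(\lfloor d/\delta\rfloor)-1 .
\]
If $\delta$ divides $d$, then the dimension is at least $2h(d/\delta)-1$, and the upper bound is attained when $X$ is the $\delta$-th Veronese embedding of $\pr^{r-1}$.
\end{thm}

\begin{proof}
We show by induction on $m$ that $\dim W_d^m\le r\,h_m(\lfloor d/\delta\rfloor)$ for all $d\ge0$. For $m=0$, this holds because $Q_d^0\cong\cone$. For $m\ge1$, the elements of the set $J$ of Proposition \ref{slice}, in increasing order, are at least $0,\delta,2\delta,\dots$. Hence
\[
\dim W_d^m\le r\sum_{i=0}^{\lfloor d/\delta\rfloor}h_{m-1}(\lfloor d/\delta\rfloor-i)=r\,h_m(\lfloor d/\delta\rfloor).
\]
Primitive tuples are full, so the upper bound follows.

For the lower bound, compose the rational maps $\pr^m\dashrightarrow\pr^1$ of degree $d/\delta$ with the normalization of a rational curve of degree $\delta$. Finally, maps of degree $d$ to the Veronese variety are the same as maps of degree $d/\delta$ to $\pr^{r-1}$.
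\end{proof}

\subsection{Varieties containing a line}

When $\delta=1$ and $m$ is large, the uniformity in $q$ of Proposition \ref{tail} gives the dimension exactly.

\begin{thm}\label{exact}
Let $\ell\ge1$ be the largest dimension of a linear subspace of $X$, and assume \eqref{threshold}. For large $d$,
\[
\dim\Rat_d(\pr^m,X)=(\ell+1)h(d)+\dim F_\ell(X)-1,
\]
and the components of this dimension consist of maps into $\ell$-planes of $X$.
\end{thm}

\begin{proof}
The tuples that map into an $\ell$-plane of $X$ form a closed subset of $Q_d^m$. It is the image of a vector bundle of rank $(\ell+1)h(d)$ over $F_\ell(X)$. For large $d$, a general tuple in any fiber of this bundle is primitive and spans the corresponding plane. So these maps form a family of the stated dimension.

Let $Y_d\subseteq Q_d^m$ be the complement of this closed subset. Fix $d$ large in terms of $m$, $n$ and $\deg X$. Spread $X$ out over a finitely generated $\Z$-algebra, and specialize at a general closed point. This preserves $\dim X$, $\deg X$, $\ell$ and $\dim Y_d$, so we may assume that $X$ is defined over a finite field. Over every finite extension $\F_q$ of this field, Proposition \ref{tail} with $\rho=\ell+1$ and $B=0$ gives
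\[
\#Y_d(\F_q)=O\bigl(q^{(\ell+1)h(d)-c_0d^{m-1}}\bigr),
\]
with a constant independent of $q$. By the Lang--Weil estimate \cite{LW54}, we obtain $\dim Y_d\le(\ell+1)h(d)-c_0d^{m-1}$.
\end{proof}

\section{Grassmannians and quadrics}\label{secex}

We end with two families of examples, which test the role of \eqref{threshold}.

\subsection{Rational maps to Grassmannians}

Let $X=G(u,u+v)$ be the Grassmannian of $u$-dimensional subspaces of $k^{u+v}$, in its Pl\"ucker embedding, with $2\le u\le v$. Its largest linear subspaces have dimension $v$. They are parametrized by $G(u-1,u+v)$ if $u<v$, and by two copies of this variety if $u=v$. This makes Corollary \ref{constant} and Theorem \ref{exact} explicit.

For $m=1$, the space of maps of degree $d$ has dimension $(u+v)d+uv$ (see \cite{Str87}), so maps into linear subspaces are negligible. We show that they give the leading term as soon as $m\ge2$. The field $k$ is again algebraically closed.

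For a finite subscheme $\Gamma\subset\pr^2$, let $\phi_\Gamma$ be the first difference of its Hilbert function. We use the following known facts.
\begin{enumerate}[label=(H\arabic*)]
\item If $\Gamma\neq\emptyset$ and $a$ is the least degree of a curve containing $\Gamma$, then $\phi_\Gamma(i)=i+1$ for $0\le i<a$, and $\phi_\Gamma$ is nonincreasing for $i\ge a-1$ (see \cite{DV07}).
\item If $\Gamma$ and $\Gamma'$ are residual to each other in a complete intersection $\Theta$ of two curves of degree $d$, then $\phi_\Gamma(i)+\phi_{\Gamma'}(2d-2-i)=\phi_\Theta(i)$ for all $i$ (see \cite{DGO85}). Here $\phi_\Theta(i)=\min(i+1,2d-1-i)$ for $0\le i\le2d-2$, and $\phi_\Theta(i)=0$ otherwise.
\item The nonempty subschemes with a given function $\phi$ form a locally closed stratum of the Hilbert scheme, of dimension
\[
1+\sum_i\phi(i)+\sum_i\phi(i-1)\bigl(\phi(i)-\phi(i+1)\bigr)
\]
(see \cite{Got88}, and \cite{DV07} for this form of the formula).
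\end{enumerate}

\begin{lmm}\label{hilb}
Let $\Gamma$ and $\Gamma'$ be as in \textup{(H2)}, and set
\[
A=\sum_{i>d}\phi_\Gamma(i),\qquad B=\sum_{i\le d}\phi_\Gamma(i).
\]
Then $A\le B$, the stratum of $\Gamma$ has dimension at most $2B+d$, and the forms of degree $d$ that vanish on $\Gamma'$ form a space of dimension at most $A+3d+2$.
\end{lmm}

\begin{proof}
The case $\Gamma=\emptyset$ is clear. Otherwise, let $\phi=\phi_\Gamma$, and let $a\le d$ be as in (H1). By (H2), the last space in the statement has dimension $2+\sum_{i\ge d-2}\phi(i)$. This is at most $A+3d+2$, because $\phi\le a$.

We claim that $\phi(i+1)<\phi(i)$ whenever $i\ge d-1$ and $\phi(i)>0$. Let $j=2d-2-i$. The claim is obvious if $j=0$. If $j>0$, then (H2) gives $\phi_{\Gamma'}(j)=j+1-\phi(i)<j+1$. So $\phi_{\Gamma'}(j-1)\ge\phi_{\Gamma'}(j)$ by (H1), and $\phi(i+1)=j-\phi_{\Gamma'}(j-1)<\phi(i)$, as claimed. It follows that
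\[
A\le\frac{a(a+1)}2\le B .
\]

Consider the last sum in (H3). The terms with $i\le a-2$ add up to $-(a-1)(a-2)/2$. For $i\ge a-1$, the differences $\phi(i)-\phi(i+1)$ are nonnegative and add up to $a$. We always have $\phi(i-1)\le a$. If $i>d$ and $\phi(i)>0$, the claim improves this to $\phi(i-1)\le a-(i-d)$. Since
\[
\sum_{i>d}(i-d)\bigl(\phi(i)-\phi(i+1)\bigr)=A,
\]
the dimension of the stratum is at most
\[
1+(A+B)-\frac{(a-1)(a-2)}2+a^2-A=B+\frac{a(a+1)}2+a\le2B+d .\qedhere
\]
\end{proof}

\begin{thm}\label{grass}
For all $m\ge2$ and $2\le u\le v$,
\[
\dim\Rat_d\bigl(\pr^m,G(u,u+v)\bigr)=(v+1)\,h(d)+O(d^{m-1}).
\]
\end{thm}

\begin{proof}
The maps into a fixed $v$-plane give the lower bound. For the upper bound, we prove that $\dim Q_d^m\le(v+1)h(d)+O(d^{m-1})$. Here $\delta=1$, so $W_d^m=Q_d^m$, and Proposition \ref{slice} reduces the statement to $m=2$. Since $h(j)+h(d-j)\le h(d)+1$, it suffices to bound the dimension of the set of primitive tuples.

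Write the points of the standard open cell of the Grassmannian as the row spaces of the matrices $(I_u\mid M/C)$. Here $C$ and the entries $M_{ij}$ of the $u\times v$ matrix $M$ are Pl\"ucker coordinates, up to sign. The Pl\"ucker relations give
\begin{equation}\label{plucker}
M_{11}M_{ij}\equiv M_{i1}M_{1j}\pmod C .
\end{equation}
The locus $C=M_{11}=0$ has codimension $2$ in the Grassmannian, and a primitive tuple defines a morphism outside a finite subset of $\pr^2$. By Kleiman's theorem \cite{Kle74}, the preimage of a general translate of this locus is finite. Thus the set of primitive tuples is covered by translates of the open subset where the forms $C$ and $M_{11}$ are coprime, and we only need to consider this subset.

For such a tuple, let $\Theta$ be the complete intersection $C=M_{11}=0$. Let $\Gamma\subseteq\Theta$ be defined by $C,M_{11},\dots,M_{1v}$, and let $\Gamma'$ be its residual scheme. We stratify by $\phi_\Gamma$ and count parameters, in the notation of Lemma \ref{hilb}.
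\begin{itemize}
\item The scheme $\Gamma$ depends on at most $2B+d$ parameters.
\item Each of the $v+1$ forms $C,M_{11},\dots,M_{1v}$ vanishes on $\Gamma$, so it depends on at most $h(d)-B$ parameters.
\item By \eqref{plucker}, each of the $u-1$ forms $M_{21},\dots,M_{u1}$ vanishes on $\Gamma'$, so it depends on at most $A+3d+2$ parameters.
\item By \eqref{plucker} and coprimality, each remaining $M_{ij}$ is determined up to a constant multiple of $C$.
\end{itemize}
The forms $C$ and $M_{ij}$ determine the tuple. Therefore each stratum has dimension at most
\[
(v+1)h(d)-(v-1)B+(u-1)A+O(d).
\]
As $A\le B$ and $u\le v$, this is at most $(v+1)h(d)+O(d)$.
\end{proof}

\subsection{Split quadrics}

For general varieties, some lower bound on $m$ in terms of $\dim X$ is necessary. Let $X\subset\pr^{2u-1}$ be the quadric $x_1y_1+\dots+x_uy_u=0$ over $\F_q$. Its largest linear subspaces have dimension $\ell=u-1$.

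\begin{prop}
If $u>2^m$, then $N_X(d)$ is not $O(q^{u\,h(d)})$. In particular, for every $m$, the conclusion of Theorem \ref{main} fails for a smooth quadric of dimension $2^{m+1}$.
\end{prop}

\begin{proof}
For fixed $x\in R_d^u$, the equation of $X$ imposes at most $h(2d)$ linear conditions on $y\in R_d^u$. Hence
\[
\log_q\#\bigl(\cone\cap R_d^{2u}\bigr)\ge2u\,h(d)-h(2d)=(2u-2^m+o(1))\,h(d).
\]
If $N_X(d)$ were $O(q^{u\,h(d)})$, then sorting the vectors by the degree of their common factor would give
\[
\#\bigl(\cone\cap R_d^{2u}\bigr)\le1+\sum_{j=0}^dq^{h(j)}N_X(d-j)=O\bigl(d\,q^{u\,h(d)}\bigr).
\]
This is impossible, because $2u-2^m>u$.
\end{proof}

\end{document}
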